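\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
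\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}

\title{Near-Optimal Bounds on One-Bit Support Recovery\\ under Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to logarithmic factors, the number of non-adaptive one-bit measurements needed in three uniform support recovery problems when the matrix may be chosen freely. In each of them, the known bounds left a gap between $k$ and $k^{3/2}$, where $k$ is the sparsity. First, we construct a matrix with $O(k\log k\log n)$ rows from which every $k$-sparse binary vector in $\R^n$ is recovered exactly in polynomial time. Gaussian matrices are known to need $\widetilde{\Omega}(k^{3/2})$ rows for this task. Second, we show that no such gain is possible for real amplitudes. For $k$-sparse signals in the unit ball whose nonzero entries have magnitude at least $\gamma\le k^{-1/2}$, every matrix with every dither needs $\Omega(\min\{n,k^2,k/\gamma\})$ rows, and this is tight up to a factor of $\log n$. The proof combines a rescaling of the rows, an exchange argument on the columns, and Bang's plank argument. Third, $O(\epsilon^{-1}k\log(en/k))$ measurements suffice to find, for every real $k$-sparse signal, a superset of the support that is at most $1+\epsilon$ times larger. We also prove a polynomially superlinear lower bound, not known to be tight, for signals of constant dynamic range.
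\end{abstract}

\section{Introduction}\label{sec:intro}
One-bit compressed sensing \cite{BB08,JLBB13} concerns a signal $\bx$ in $\Sigma^n_k=\{\bu\in\R^n:\|\bu\|_0\le k\}$ that is observed through
\begin{align}\label{model}
\by=\sign(\bA\bx+\btau)\in\{-1,1\}^m .
\end{align}
Here $\sign$ acts entrywise, with $\sign(0)=1$. The matrix $\bA\in\R^{m\times n}$ has rows $\ba_1,\dots,\ba_m$, and we call $(\bA,\btau)$ the \emph{design}. The canonical model has $\btau=\bm0$, and the dithered model allows any known $\btau$. All guarantees in this paper are uniform: a single design must work for every signal in a given class. We write $C,c$ for positive universal constants, and $\widetilde O,\widetilde\Omega,\widetilde\Theta$ for bounds that ignore logarithmic factors.

Most of the theory concerns random designs. For a Gaussian matrix with
\begin{align}\label{jacques}
m=O\Big(\frac k\epsilon\log\frac{2n}{\epsilon}\Big)
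\end{align}
rows, where $0<\epsilon<1$, with high probability any two $k$-sparse unit vectors with the same signs are within distance $\epsilon$ \cite[Theorem 2]{JLBB13}. No matrix does much better in Euclidean error \cite{JLBB13,ABK17}. For approximately sparse signals, Chen, Mazumdar and Yuan \cite{CMY26} recently proved that the rate $(k/m)^{1/3}$ is nearly sharp under sub-Gaussian designs. They construct two indistinguishable signals using the independence of the rows, and they ask whether such lower bounds survive when the design is arbitrary.

We study this question for support recovery, where it has been open for longer. Say that a design \emph{identifies supports} on a class if signals in the class with different supports always give different observations. On all of $\Sigma^n_k$ this takes $\widetilde\Theta(\min\{n,k^2\})$ measurements \cite{ABK17}, but the lower bound uses signals with extremely small entries. It is therefore natural to consider
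\begin{align*}
\calB_k&:=\Sigma^n_k\cap\{0,1\}^n &&\text{(binary signals)},\\
\calM_{k,\gamma}&:=\{\bx\in\Sigma^n_k:\|\bx\|_2\le1,\ |x_j|\ge\gamma\text{ for }j\in\supp\bx\} &&\text{(minimum magnitude }\gamma),\\
\calD_{k,R}&:=\{\bx\in\Sigma^n_k:1\le x_j\le R\text{ for }j\in\supp\bx\} &&\text{(dynamic range }R).
\end{align*}
When $\gamma$ is of order $k^{-1/2}$ and $R$ is constant, (\ref{jacques}) applies to all three classes with $\epsilon$ of order $k^{-1/2}$. Together with a count of the supports, this places the optimal number of measurements in the range
\begin{align}\label{gap}
c\,k\log\frac nk\ \le\ m\ \le\ C\,k^{3/2}\log n .
\end{align}
To our knowledge, neither power of $k$ has been improved for any of these classes. The binary case was studied in \cite{ABK17,FGM19,BBCS22}. Bansal, Bhattacharyya, Chaturvedi and Scarlett \cite{BBCS22} asked whether $k^{3/2}$ is unavoidable, and showed that it is for i.i.d.\ Gaussian and Rademacher matrices. They also proved that Gaussian matrices need $\widetilde\Omega(Rk^{3/2})$ rows for dynamic range $R$, under some conditions on $(n,k,R)$. Chung, Matsumoto and Mazumdar \cite{CMM26} record the binary gap as open in November 2026.

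The same power appears in \emph{$\epsilon$-superset recovery} \cite{FGM19,MP22}. Here the decoder must return, for every $\bx\in\Sigma^n_k$, a set of size at most $(1+\epsilon)\|\bx\|_0$ containing $\supp\bx$. Matsumoto, Mazumdar and Pal \cite{MMP22} proved the upper bound $O(\max\{k/\epsilon,k^{3/2}\}\log(n/k))$ and the lower bound $\widetilde\Omega(k/\epsilon)$. They removed the term $k^{3/2}$ for restricted signals, such as rational ones.

This paper closes three of these gaps up to logarithmic factors and narrows the fourth. For $n\ge k^3$ and constant $\epsilon$, the results are as follows, with logarithms omitted.
\begin{center}
\begin{tabular}{llll}
\hline
Problem & Previously & This paper & \\
\hline
Exact recovery on $\calB_k$ & $k$ to $k^{3/2}$ & $k$ & Theorem \ref{thm:binary}\\
Supports on $\calM_{k,1/\sqrt k}$ & $k$ to $k^{3/2}$ & $k^{3/2}$ & Theorem \ref{thm:lower}\\
Supports on $\calD_{k,10}$ & $k$ to $k^{3/2}$ & $k^{14/13}$ to $k^{3/2}$ & Theorem \ref{thm:range}\\
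$\epsilon$-superset recovery on $\Sigma^n_k$ & $k$ to $k^{3/2}$ & $k$ & Theorem \ref{thm:superset}\\
\hline
\end{tabular}
\end{center}
Thus Gaussian matrices lose a factor of about $\sqrt k$ on binary signals, yet are nearly optimal among all designs on $\calM_{k,1/\sqrt k}$. The upper bounds in the table need no dither, and the lower bounds allow any dither.

The construction closest to our binary design is that of Kowalski and Pajak \cite{KP21}. They identify a $k$-set from $\widetilde O(k)$ counts, each capped at about $\sqrt k$. Reading such a count by comparisons takes $\sqrt k$ bits, which again gives $k^{3/2}$. We let the cap vary with the scale, so that each scale costs only $O(k\log n)$ bits. Our decoder uses the standard majority vote on expanders; see \cite{Indyk08}.

Our lower bounds follow \cite{CMY26} in constructing an indistinguishable pair, but they assume nothing about the rows. The rescaling step is a regularized form of the radial isotropic position of Barthe and Forster \cite{Barthe98,Forster02}. The final step adapts Bang's proof of the plank theorem \cite{Bang51}, which has also been used for slicing the hypercube \cite{YY21,Klein23}; see \cite{Slicing26} for recent progress on that problem. The main new ingredient is the exchange argument of Lemma \ref{lem:select}, which handles sparse and badly conditioned rows together.

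Section \ref{sec:main} states the two main theorems, and Section \ref{sec:proofs} proves them. Section \ref{sec:ext} treats dynamic range and superset recovery. Section \ref{sec:conclusion} lists what remains open.

\section{Main Results}\label{sec:main}
Throughout, $1\le k\le n$ are integers.

\subsection{Binary and Integer Signals}

\begin{theorem}[Nearly linear designs]\label{thm:binary}
For some $m\le Ck\log(2k)\log(2n)$, the following hold.
\begin{enumerate}
\item[(a)] There are a matrix $\bA\in\mathbb Z^{m\times n}$ and a polynomial-time decoder that returns $\bx$ from $\sign(\bA\bx)$ for every $\bx\in\calB_k$.
\item[(b)] There are $\bA\in\{0,1\}^{m\times n}$, $\btau\in\mathbb Z^m$ and a polynomial-time decoder that returns $\bx$ from $\sign(\bA\bx+\btau)$ for every $\bx\in\mathbb Z^n$ with $\|\bx\|_1\le k$.
\end{enumerate}
\end{theorem}

\begin{rem}
Part (a) answers the question of \cite{BBCS22} in the negative. By the counting bound in (\ref{gap}), it is optimal up to a factor $O(\log k)$ whenever $n\ge k^{1+c}$. On binary signals, part (b) is a zero-error scheme for group testing with selectable thresholds \cite{TMS26}.
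\end{rem}

\begin{rem}
The designs are built deterministically from lossless expanders. With the explicit expanders of \cite{GUV09}, the same proof gives explicit designs with $k^{1+\alpha}(\log n)^{O_\alpha(1)}$ rows for every fixed $\alpha>0$.
\end{rem}

\subsection{Signals with Real Amplitudes}
A signal in $\calM_{k,\gamma}$ has at most $\gamma^{-2}$ nonzero entries, so nothing is lost by assuming $\gamma\le k^{-1/2}$.

\begin{theorem}[Lower bound for arbitrary designs]\label{thm:lower}
Let $0<\gamma\le k^{-1/2}$. If $\bA\in\R^{m\times n}$ and $\btau\in\R^m$ identify supports on $\calM_{k,\gamma}$, then
\begin{align}\label{lower}
m\ge c\min\Big\{n,\ k^2,\ \frac k\gamma\Big\}.
\end{align}
\end{theorem}

Each of the three terms is attained up to a logarithm.

\begin{corollary}\label{cor:sharp}
Let $0<\gamma\le k^{-1/2}$. In both the canonical and the dithered model, the least number $m^*$ of measurements that identify supports on $\calM_{k,\gamma}$ satisfies
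\begin{align*}
c\min\Big\{n,k^2,\frac k\gamma\Big\}\le m^*\le C\min\Big\{n,k^2,\frac k\gamma\Big\}\log(2n).
\end{align*}
\end{corollary}

\begin{rem}
The two theorems can be compared on a single set. Consider the vectors with $\|\bx\|_2^2\le k$ whose nonzero entries have magnitude at least $1$, and let $n\ge k^{3/2}$. Identifying their supports takes $\Omega(k^{3/2})$ dithered measurements. The integer points of this set satisfy $\|\bx\|_1\le k$, so $\widetilde O(k)$ dithered measurements recover them exactly.
\end{rem}

\section{Proofs}\label{sec:proofs}
For $S\subset[n]$, let $\R^S$ be the space of vectors in $\R^n$ supported on $S$, and let $\one_S$ be the indicator vector of $S$. The standard basis vectors are $\be_1,\dots,\be_n$.

Our designs use bipartite graphs with left vertex set $[n]$. We call the right vertices \emph{pools}, write $\Gamma(U)$ for the set of pools adjacent to $U\subset[n]$, and write $P_v\subset[n]$ for the neighborhood of a pool $v$. Fix $\delta=1/32$. The following routine lemma is proved in Appendix \ref{app}.

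\begin{lem}[Expanders]\label{lem:graph}
Let $1\le K\le n$ be an integer and $0<\epsilon\le1$. There is a bipartite graph with left degree $w=\lceil128\epsilon^{-1}\log(en/K)\rceil$ and $512Kw$ pools such that
\begin{align}\label{expand}
|\Gamma(U)\setminus\Gamma(S)|\ge(1-\delta)w|U|
\end{align}
for all disjoint $S,U\subset[n]$ with $|S|,|U|\le K$ and $|U|\ge\epsilon|S|$.
\end{lem}

Call a pool \emph{unique} for $U$ if it has exactly one neighbor in $U$. If there are $\nu$ such pools, then $|\Gamma(U)|\le\nu+(w|U|-\nu)/2$. Taking $S=\emptyset$ in (\ref{expand}) therefore shows that
\begin{align}\label{unique}
\text{every $U$ with $|U|\le K$ has at least $(1-2\delta)w|U|$ unique pools.}
\end{align}

\subsection{Technical Overview}
\begin{enumerate}
\item (Theorem \ref{thm:binary}) A Gaussian row separates two neighboring binary signals with probability about $k^{-1/2}$. There are $\exp(\Theta(k\log n))$ such pairs, and this is the source of $k^{3/2}$. We instead use few directions with consecutive thresholds, so that a change in one of them cannot slip between thresholds. A difference of size $d$ is visible in many of the $O(d\log n)$ pools of an expander. All but a small fraction of these pools contain $O(k/d)$ elements of the support, so $O(k/d)$ thresholds per pool are enough. The product is $O(k\log n)$ for each dyadic $d$.

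\item (Theorem \ref{thm:lower}) With real amplitudes, the effect of a new entry on a few directions can be cancelled by adjusting the old entries. On a support of size about $t$, we find such a corrected perturbation $\bz$, together with a norm in which the rows are well spread. Bang's argument then gives a signal of norm $O(\sqrt t+m/t)$ so far from every hyperplane that adding $\bz$ changes no sign. The choice $t\approx m^{2/3}$ produces the exponent $3/2$. Some rows may be controllable only through the new coordinate. There are $O(m/t)$ of them, and each is repaired by adding one column to the support.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:binary}}
A \emph{scale} is a power of two $d$ with $1\le d<4k$. For each scale, take the graph $G_d$ of Lemma \ref{lem:graph} with $K=\min\{2d,n\}$ and $\epsilon=1$. It has degree $w_d=O(\log(2n))$ and $O(dw_d)$ pools. Put
\begin{align*}
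\pi_v(\bx):=\sum_{j\in P_v}x_j,\qquad L_d:=\lceil64k/d\rceil .
\end{align*}
Since $\sum_v|\pi_v(\bx)|\le w_d\|\bx\|_1$, for every $s>0$ with $\|\bx\|_1\le s$ we have
\begin{align}\label{overflow}
\#\{\text{pools $v$ of }G_d:\ |\pi_v(\bx)|\ge32s/d\}\le\delta dw_d .
\end{align}

\begin{lem}[Decoding lemma]\label{lem:decode}
Let $\bx\in\Sigma^n_k$. Suppose that for each scale $d$ we are given numbers $\hat\pi_v$ that equal $\pi_v(\bx)$ for all but at most $\delta dw_d$ pools of $G_d$. Then $\bx$ can be computed with polynomially many arithmetic operations.
\end{lem}
\begin{proof}
Start with $\hat\bx=\bm0$ and process the scales in decreasing order. At scale $d$, compute the residuals $\hat\pi_v-\pi_v(\hat\bx)$. Then, simultaneously for all $j$, add to $\hat x_j$ the value taken by a strict majority of the residuals on $\Gamma(\{j\})$, if such a value exists.

We claim that if $E=\supp(\bx-\hat\bx)$ has size at most $d$ before this step, then at most $d/2$ coordinates are wrong after it. The hypothesis holds at the largest scale, and the conclusion at $d=1$ is $\hat\bx=\bx$.

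Suppose the claim fails. Take a set $J$ of $\lfloor d/2\rfloor+1\le d$ coordinates that are wrong after the step, and let $U=J\cup E$. Let $j\in J$. If $v\in\Gamma(\{j\})$ is unique for $U$ and $\hat\pi_v$ is correct, then the residual at $v$ equals $x_j-\hat x_j$. So at least $w_d/2$ edges at $j$ end in pools that are non-unique or incorrect. By (\ref{unique}), at most $2\delta w_d|U|\le4\delta dw_d$ edges from $U$ end in non-unique pools. At most $\delta dw_d$ end in unique, incorrect pools. Hence
\[
dw_d/4<|J|w_d/2\le5\delta dw_d,
\]
which is false for $\delta=1/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}(b)]
For every scale $d$, pool $v$ of $G_d$ and integer $|\ell|\le L_d$, measure $\sign(\pi_v(\bx)-\ell)$. Each scale uses $O(dw_d\cdot k/d)=O(k\log(2n))$ rows, and there are $O(\log(2k))$ scales. Let $\hat\pi_v$ be the largest $\ell$ with outcome $+1$, or $0$ if there is none. It equals the integer $\pi_v(\bx)$ whenever $|\pi_v(\bx)|<32k/d$. Now apply (\ref{overflow}) with $s=k$ and Lemma \ref{lem:decode}.
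\end{proof}

Without dither, we use the unknown weight of $\bx$ as a reference level.

\begin{proof}[Proof of Theorem \ref{thm:binary}(a)]
The matrix consists of the row $-\one_{[n]}$, which recognizes $\bx=\bm0$, and the rows
\begin{align}\label{rows}
2k\,\one_{P_v}-\ell\,\one_{[n]},\qquad\text{$d$ a scale},\quad\text{$v$ a pool of $G_d$},\quad\ell=0,1,\dots,L_d .
\end{align}
The number of rows is bounded as before. If $\bx$ has weight $s\ge1$, the row (\ref{rows}) reveals whether $\pi_v(\bx)/s\ge\ell/(2k)$.

\emph{Injectivity.} Let $X\ne X'$ be nonempty sets of sizes $s,s'\le k$. Put $\Delta=X\triangle X'$, $p=|\Delta|$ and $I=X\cap X'$. Work in $G_d$ for the scale with $d/2<p\le d$.

Split $I$ into $\lceil|I|/p\rceil$ parts of size at most $p$. For each part $F$, the number of edges from $F$ to $\Gamma(\Delta)$ is at most
\[
w_d|F\cup\Delta|-|\Gamma(F\cup\Delta)|\le2\delta w_dp .
\]
By (\ref{unique}) and averaging, some pool $v$ is unique for $\Delta$ and satisfies
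\[
b:=|P_v\cap I|\le\frac{2\delta}{1-2\delta}\Big\lceil\frac{|I|}p\Big\rceil=\frac1{15}\Big\lceil\frac{|I|}p\Big\rceil .
\]
If $|I|\le p$, then $b=0$. Otherwise $b\le2|I|/(15p)$. In both cases $b\le|I|/(2p)$.

By symmetry, assume that the element of $P_v\cap\Delta$ lies in $X$. Using $|s-s'|\le p$ and $|I|\le s'$, we get
\begin{align*}
\frac{\pi_v(\one_X)}s-\frac{\pi_v(\one_{X'})}{s'}=\frac{b+1}s-\frac b{s'}=\frac1s\Big(1-\frac{b(s-s')}{s'}\Big)\ge\frac1{2k},
\qquad\frac b{s'}\le\frac1{2p}<\frac1d .
\end{align*}
Thus $\ell=\lfloor2kb/s'\rfloor+1$ is at most $L_d$ and satisfies $b/s'<\ell/(2k)\le(b+1)/s$. The corresponding row separates $\one_X$ from $\one_{X'}$.

\emph{Decoding.} Suppose first that $s$ is known. For each pool, let $\ell_v$ be the largest $\ell$ with outcome $+1$, and set $\hat\pi_v=\lceil s\ell_v/(2k)\rceil$. If $\pi_v(\bx)<32s/d$, then $\ell_v=\lfloor2k\pi_v(\bx)/s\rfloor$, and $s/(2k)\le1/2$ gives $\hat\pi_v=\pi_v(\bx)$. So (\ref{overflow}) and Lemma \ref{lem:decode} recover $\bx$. In general, run this procedure for each $s\in[k]$ and return a candidate in $\calB_k$ that reproduces $\by$. The true signal is such a candidate, and by injectivity it is the only one.
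\end{proof}

\subsection{Proofs of Theorem \ref{thm:lower}, Corollary \ref{cor:sharp}}
Given finitely many vectors $\bb_r\in\R^n$ and numbers $\sigma_r\ge0$, called \emph{weights}, define
\begin{align*}
\|\bu\|_\sigma^2:=\|\bu\|_2^2+\sum_r\frac{(\bb_r^\top\bu)^2}{\sigma_r^2},
\end{align*}
where $0/0=0$ and $a/0=\infty$ for $a>0$. This is a Euclidean norm on the subspace where it is finite. We say that $\bb_r$ is \emph{$\lambda$-movable on $S$} if some $\bu\in\R^S$ satisfies
\begin{align}\label{movable}
\bb_r^\top\bu=\sigma_r\qquad\text{and}\qquad\|\bu\|_\sigma^2\le\lambda .
\end{align}
A vector of weight zero is always movable, by taking $\bu=\bm0$. Small weights make (\ref{movable}) easy to satisfy but make the norm large. The first lemma balances these two effects.

\begin{lem}[Rescaling lemma]\label{lem:scale}
Let $T\subset[n]$, and let $\lambda_r>0$ satisfy $\sum_r\lambda_r^{-1}\le|T|/4$. There are weights such that every $\bb_r$ is $\lambda_r$-movable on $T$, and such that for at least half of the indices $i\in T$,
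\begin{align}\label{light}
\text{some $\bz\in\R^T$ has $z_i=1$ and $\|\bz\|_\sigma^2\le2$.}
\end{align}
\end{lem}
\begin{proof}
Restrict all vectors to the coordinates in $T$. For $\eta>0$ and $s$ in the box $\prod_r[\eta,\eta+\lambda_r\|\bb_r\|_2^2]$, let
\[
\bM(s)=\Big(\bI+\sum_r\frac{\bb_r\bb_r^\top}{s_r}\Big)^{-1},\qquad\text{so that }\bm0\prec\bM(s)\preceq\bI .
\]
The continuous map $s\mapsto(\eta+\lambda_r\bb_r^\top\bM(s)\bb_r)_r$ sends the box to itself. By Brouwer's theorem it has a fixed point $s$. With $\bM=\bM(s)$, we have for every vector $\bb$
\begin{align*}
\tr(\bI-\bM)=\sum_r\frac{\bb_r^\top\bM\bb_r}{s_r}\le\sum_r\frac1{\lambda_r},
\qquad
\|\bM\bb\|_2^2+\sum_r\frac{(\bb_r^\top\bM\bb)^2}{s_r}=\bb^\top\bM\bb .
\end{align*}
Let $\eta\to0$ along a sequence for which $\bM$ converges and $s_r\to\sigma_r^2$ for all $r$. If $\sigma_r=0$, the second identity forces $\bb_r^\top\bM\bb\to0$. The limit matrix, still called $\bM$, therefore satisfies $\bm0\preceq\bM\preceq\bI$ and
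\begin{align*}
\sigma_r^2=\lambda_r\bb_r^\top\bM\bb_r,\qquad\tr(\bI-\bM)\le|T|/4,\qquad\|\bM\bb\|_\sigma^2\le\bb^\top\bM\bb\quad\text{for all }\bb .
\end{align*}
If $\sigma_r>0$, then $\bu=\lambda_r\bM\bb_r/\sigma_r$ satisfies (\ref{movable}) with $\lambda=\lambda_r$. The trace bound gives $M_{ii}\ge1/2$ for at least half of the indices $i$. For these, $\bz=\bM\be_i/M_{ii}$ satisfies (\ref{light}).
\end{proof}

One of our two signals must vanish at $i$, so the rows have to be movable without using that coordinate. We arrange this by taking maxima of the weights obtained from several overlapping sets $T$.

\begin{lem}[Exchange lemma]\label{lem:select}
Let $\bA\in\R^{m\times n}$ with $n\ge5m$, and let $t\in[m]$. There are a set $S\subset[n]$, an index $i\notin S$, a vector $\bz\in\R^{S\cup\{i\}}$ with $z_i=1$, and weights for the family $\ba_1,\dots,\ba_m,(\be_j)_{j\in S}$, such that:
\begin{enumerate}
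\item[(i)] $|S|+1\le t+32m/t$;
\item[(ii)] $\|\bz\|_\sigma^2\le2$;
\item[(iii)] every $\ba_r$ is $(192m/t)$-movable on $S$, and every $\be_j$ with $j\in S$ is $192$-movable on $S$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $T\subset[n]$ of size $t$, apply Lemma \ref{lem:scale} to the vectors $\ba_r$ with $\lambda_r=8m/t$ and the vectors $\be_j$, $j\in T$, with parameter $8$. The reciprocals of the parameters sum to $t/4$. Fix one choice of weights for each $T$.

Property (\ref{light}) holds for at least half of all pairs $(T,i)$ with $i\in T$. By averaging, there is a set $T_0$ of size $t-1$ such that (\ref{light}) holds for $(T_0\cup\{i\},i)$ for at least $(n-t+1)/2>2m$ indices $i\notin T_0$. For $j\notin T_0$, write $\sigma^{(j)}$ for the weights chosen for $T_0\cup\{j\}$.

\emph{Choice of $i$.} Call $\ba_1,\dots,\ba_m$ and $(\be_l)_{l\in T_0}$ the \emph{common} vectors. There are fewer than $2m$ of them. For each common vector $\bb_r$, choose $j(r)\notin T_0$ maximizing $\sigma_r^{(j)}$. Then choose $i$ different from every $j(r)$ such that (\ref{light}) holds. This gives $\bz\in\R^{T_0\cup\{i\}}$ with $z_i=1$ and $\|\bz\|_{\sigma^{(i)}}^2\le2$.

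\emph{Choice of $S$.} Call a common vector \emph{exposed} if
\[
|\bb_r^\top\bz|>\frac{\sigma_r^{(i)}}{2\sqrt{\lambda_r}} .
\]
Each exposed vector contributes more than $1/(4\lambda_r)\ge t/(32m)$ to $\|\bz\|_{\sigma^{(i)}}^2-\|\bz\|_2^2\le1$. So there are at most $32m/t$ of them. Put
\[
J=\{j(r):\bb_r\text{ is exposed}\},\qquad S=T_0\cup J .
\]
Then $i\notin S$, and (i) holds.

\emph{Choice of weights.} Give each common vector the weight $\sigma_r=\max_{j\in J\cup\{i\}}\sigma_r^{(j)}$. For $j\in J$, give $\be_j$ its weight in $\sigma^{(j)}$. Raising a weight cannot increase the norm, and $\be_l$ contributes nothing to the norm of a vector vanishing at $l$. Hence
\begin{align}\label{monotone}
\|\bu\|_\sigma\le\|\bu\|_{\sigma^{(j)}}\qquad\text{for all }j\in J\cup\{i\}\text{ and }\bu\in\R^{T_0\cup\{j\}} .
\end{align}
In particular (ii) holds.

\emph{Movability.} Suppose the new weight of $\bb_r$ equals its weight in $\sigma^{(j)}$ for some $j\in J$. Then (\ref{monotone}) shows that $\bb_r$ is $\lambda_r$-movable on $T_0\cup\{j\}\subset S$. This covers the vectors $\be_j$ with $j\in J$. By the choice of $j(r)$, it also covers all exposed vectors.

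Any remaining $\bb_r$ is common, is not exposed, and has $\sigma_r=\sigma_r^{(i)}$. We may assume $\sigma_r>0$. By (\ref{monotone}), some $\bu\in\R^{T_0\cup\{i\}}$ has $\bb_r^\top\bu=\sigma_r$ and $\|\bu\|_\sigma^2\le\lambda_r$. In particular $|u_i|\le\sqrt{\lambda_r}$. The vector $\bu'=\bu-u_i\bz$ lies in $\R^{T_0}$ and satisfies
\[
\bb_r^\top\bu'\ge\sigma_r/2,\qquad\|\bu'\|_\sigma\le(1+\sqrt2)\sqrt{\lambda_r}.
\]
Multiplying $\bu'$ by a factor of at most $2$ shows that $\bb_r$ is $24\lambda_r$-movable on $S$, since $4(1+\sqrt2)^2<24$. This proves (iii).
\end{proof}

The next lemma turns movability into a point that avoids prescribed slabs. It is Bang's variational argument \cite{Bang51}, centered so that slabs far from the starting point cost nothing.

\begin{lem}[Plank lemma]\label{lem:plank}
Suppose that each $\bb_r$ is $\Lambda_r$-movable on $S$, where $\Lambda_r\ge1$. Given $\xi_r\in\R$ and $\omega_r\ge0$, let
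\begin{align*}
\calI=\{r:|\xi_r|<4\Lambda_r\omega_r\},\qquad\mathcal E=\Big(\sum_{r\in\calI}\frac{\Lambda_r^2\omega_r^2}{\sigma_r^2}\Big)^{1/2}.
\end{align*}
If $\mathcal E<\infty$, then some $\bh\in\R^S$ satisfies $\|\bh\|_2\le16\mathcal E$ and $|\xi_r+\bb_r^\top\bh|\ge\omega_r$ for all $r$.
\end{lem}
\begin{proof}
Let $V=\{\bh\in\R^S:\|\bh\|_\sigma<\infty\}$. If $\sigma_r=0$, then $r\notin\calI$ and $\bb_r^\top\bh=0$ on $V$, so the $r$-th inequality holds on all of $V$. It also holds if $\omega_r=0$. For the remaining indices put
\[
\alpha_r=\frac{2\Lambda_r\omega_r}{\sigma_r^2},\qquad\psi_r(s)=|\xi_r+s|-|\xi_r|-\sign(\xi_r)s .
\]
Each $\psi_r$ is convex and satisfies $0\le\psi_r(s)\le2\max\{|s|-|\xi_r|,0\}$. Hence $\psi_r(s)\le2|s|$, and $\psi_r(s)\le s^2/(2|\xi_r|)$ when $\xi_r\ne0$. Summing over these indices, define
\[
F(\bh)=\sum_r\alpha_r\psi_r(\bb_r^\top\bh)-\frac12\|\bh\|_\sigma^2 .
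\]
The sum grows at most linearly, so $F$ attains its maximum on $V$ at some $\bh$.

To bound $\bh$, use the quadratic estimate on $\psi_r$ for $r\notin\calI$. For $r\in\calI$, use the linear estimate and the Cauchy--Schwarz inequality. This gives
\[
0=F(\bm0)\le F(\bh)\le\frac14\|\bh\|_\sigma^2+4\mathcal E\|\bh\|_\sigma-\frac12\|\bh\|_\sigma^2 ,
\]
so $\|\bh\|_2\le\|\bh\|_\sigma\le16\mathcal E$.

Now fix $r$ and put $p=\xi_r+\bb_r^\top\bh$. Rescaling the vector in (\ref{movable}) gives $\bu\in V$ with $\bb_r^\top\bu=2\omega_r$ and $\|\bu\|_\sigma^2\le4\Lambda_r\omega_r^2/\sigma_r^2=2\alpha_r\omega_r$. By the maximality of $\bh$ and the convexity of the other terms of the sum,
\begin{align*}
0&\ge F(\bh+\bu)+F(\bh-\bu)-2F(\bh)\\
&\ge\alpha_r\big(|p+2\omega_r|+|p-2\omega_r|-2|p|\big)-\|\bu\|_\sigma^2\ \ge\ 2\alpha_r(\omega_r-|p|).
\end{align*}
Thus $|p|\ge\omega_r$.
\end{proof}

We will use the last two lemmas as follows. With $\bz$ from Lemma \ref{lem:select}, put $v_r=\ba_r^\top\bz$ and $\Lambda=192m/t$. Since $z_i=1$, property (ii) gives
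\begin{align}\label{energy}
\sum_{r=1}^m\frac{v_r^2}{\sigma_r^2}\le1,\qquad\|\bz\|_\infty\le1,\qquad\|\bz\|_2^2\le2 .
\end{align}
Moreover, for any $\bx$ and $\btau$,
\begin{align}\label{samesign}
|\ba_r^\top\bx+\tau_r|\ge2|v_r|\ \text{ for all }r\quad\Longrightarrow\quad\sign(\bA\bx+\btau)=\sign(\bA(\bx+\bz)+\btau).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Clearly $m\ge1$. Suppose that (\ref{lower}) fails, with $c$ small. Then $n\ge5m$ and $k\ge\sqrt{m/c}$. So
\[
t=\min\{\lceil m^{2/3}\rceil,\lfloor k/33\rfloor\}
\]
satisfies $\sqrt m\le t\le m$. Apply Lemma \ref{lem:select}. By (i), $|S|+1\le33t\le k$.

Let $\bx^0=1536\cdot\one_S$. Apply Lemma \ref{lem:plank} with the following data:
\begin{align*}
\text{for }\ba_r:&\quad\Lambda_r=\Lambda,\quad\xi_r=\ba_r^\top\bx^0+\tau_r/\gamma,\quad\omega_r=2|v_r|;\\
\text{for }\be_j,\ j\in S:&\quad\Lambda_j=192,\quad\xi_j=1536,\quad\omega_j=2 .
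\end{align*}
No coordinate vector belongs to $\calI$, because $4\cdot192\cdot2=1536$. So (\ref{energy}) gives $\mathcal E\le2\Lambda$. Let $\bh$ be the resulting vector, and put
\[
\bx=\bx^0+\bh,\qquad\bx'=\bx+\bz .
\]
For $j\in S$ we have $|x_j|\ge2$ and $|x'_j|\ge1$. Also $x_i=0$ and $x'_i=1$, and all other entries vanish. By (\ref{samesign}) with dither $\btau/\gamma$, the signals $\gamma\bx$ and $\gamma\bx'$ give the same observations under $(\bA,\btau)$.

It remains to bound their norms. Both $\|\bx\|_2$ and $\|\bx'\|_2$ are at most
\[
1536\sqrt{33t}+32\Lambda+\sqrt2\le C\Big(m^{1/3}+\frac mk\Big).
\]
Since $m<ck/\gamma\le c\gamma^{-3}$, this is at most $C(c^{1/3}+c)/\gamma\le1/\gamma$ for small $c$. Hence $\gamma\bx,\gamma\bx'\in\calM_{k,\gamma}$. Their supports differ, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Only the upper bound remains, and we take $\btau=\bm0$. The $2n$ rows $\pm\be_j$ identify every support. So do $O(k^2\log(2n))$ suitable rows, by \cite{ABK17} or by Theorem \ref{thm:superset} below with $\epsilon=1/(k+1)$. This settles the case $\gamma<1/k$.

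For $\gamma\ge1/k$, apply (\ref{jacques}) with $\epsilon=\gamma/2$, which takes $O(k\gamma^{-1}\log(2n))$ Gaussian rows. Normalizing a nonzero signal of $\calM_{k,\gamma}$ does not shrink its entries. So normalized signals with different supports are at least $\gamma$ apart, and they have different signs. Finally, append the negatives of the rows. This recognizes $\bm0$, since a Gaussian matrix with at least $k$ rows almost surely has no nonzero $k$-sparse vector in its kernel.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Bounded Dynamic Range}
The signals constructed for Theorem \ref{thm:lower} may have a few large entries. To keep all entries in $[1,R]$, we start Lemma \ref{lem:plank} from a random point that is already far from most slabs. The resulting exponent is weaker, but it rules out nearly linear designs.

\begin{theorem}\label{thm:range}
Let $R\ge10$ and $n\ge k^3$. If $\bA\in\R^{m\times n}$ and $\btau\in\R^m$ identify supports on $\calD_{k,R}$, then
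\begin{align}\label{rangebound}
m\ge c\min\{k^2,\ R^{12/13}k^{14/13}\}.
\end{align}
\end{theorem}

We use Ball's cube slicing theorem \cite{Ball86} in the following form. If the $\zeta_l$ are independent and uniform on $[-1,1]$ and $\bm\kappa\ne\bm0$, then $\sum_l\kappa_l\zeta_l$ has density at most $1/(\sqrt2\|\bm\kappa\|_2)$.

\begin{proof}
There are at least $2^k$ supports, so $m\ge k$. Suppose that (\ref{rangebound}) fails, with $c$ small. Then $k\ge1/c$.

For each $r$, let $H_r$ index $k$ entries of $\ba_r$ of largest magnitude, and let $\mu_r=\min_{j\in H_r}|a_{rj}|$. At least $n-mk\ge5m$ columns lie outside all the $H_r$. Apply Lemma \ref{lem:select} to these columns with $t=\lfloor k/2\rfloor$, and define $v_r$ and $\Lambda$ as above. Put $q=\lceil C_0(\Lambda/R)^3\rceil$, where $C_0$ is a large constant fixed below, independently of $c$. Since
\[
\Lambda\le576\,m/k\le576\,c\min\{k,\ R^{12/13}k^{1/13}\},
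\]
for small $c$ we have
\begin{align}\label{budget}
|S|+1\le\frac{3k}4,\qquad\Lambda q^4\le8\Lambda+\frac{8C_0^4\Lambda^{13}}{R^{12}}\le\frac k4 .
\end{align}

\emph{Extra columns.} Let $\beta_r=(\sum_{j\in S}a_{rj}^2)^{1/2}$ and $\calJ=\{r:q|v_r|>\beta_r\}$. Movability gives $\sigma_r\le\sqrt\Lambda\,\beta_r$, so (\ref{energy}) yields $|\calJ|\le\Lambda q^2$. By (\ref{budget}), we can greedily choose disjoint sets $H'_r\subset H_r$ of size $q^2$ for $r\in\calJ$. The set $S'=S\cup\bigcup_{r\in\calJ}H'_r$ satisfies $|S'|+1\le k$. Let $\bg_r\in\R^{H'_r}$ have entries $\sign(a_{rj})$ on $H'_r$, so that $\ba_r^\top\bg_r\ge q^2\mu_r$.

\emph{A random starting point.} Let $\bz^\flat$ keep the entries of $\bz$ of magnitude less than $1/q$ and set the others to zero. Then $\bz^\flat\in\R^S$ and $\|\bz-\bz^\flat\|_1\le q\|\bz\|_2^2\le2q$. With independent variables $\zeta_0,\zeta_j,\zeta'_r$ uniform on $[-1,1]$, put
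\begin{align*}
\bx^0=\frac R2\one_{S'}+\frac R{10}\Big(\sum_{j\in S}\zeta_j\be_j+\zeta_0\,q\bz^\flat+\sum_{r\in\calJ}\zeta'_r\bg_r\Big).
\end{align*}
The entries of $\bx^0$ on $S'$ lie in $[3R/10,7R/10]$.

Fix $r$. Up to an additive constant, $\xi_r=\ba_r^\top\bx^0+\tau_r$ is $R/10$ times a linear combination of the uniform variables. Let $\bm\kappa$ be its coefficient vector. If $r\notin\calJ$, then $\|\bm\kappa\|_2\ge\beta_r\ge q|v_r|$. If $r\in\calJ$, we use that $|a_{rj}|\le\mu_r$ on the support of $\bz$ to get
\[
q|v_r|\le q|\ba_r^\top\bz^\flat|+2q^2\mu_r\le3\|\bm\kappa\|_2 .
\]
In both cases Ball's theorem gives
\[
\mathbb P\big(|\xi_r|<8\Lambda|v_r|\big)\le\frac{C\Lambda}{Rq},
\]
which is trivial when $v_r=0$.

\emph{The correction.} Apply Lemma \ref{lem:plank} with these $\xi_r$ and $\omega_r=2|v_r|$ for the rows of $\bA$, and with width zero for the coordinate vectors. By (\ref{energy}),
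\[
\mathbb E\,\mathcal E^2\le4\Lambda^2\cdot\frac{C\Lambda}{Rq}\le\frac{4C}{C_0}R^2 .
\]
For $C_0$ large enough, some outcome has $16\mathcal E\le R/10$. For this outcome put $\bx=\bx^0+\bh$ and $\bx'=\bx+\bz$. Since $\|\bh\|_\infty\le R/10$ and $\|\bz\|_\infty\le1\le R/10$, the entries of both vectors on $S'$ lie in $[R/10,9R/10]\subset[1,R]$. Their only other nonzero entry is $x'_i=1$. So $\bx,\bx'\in\calD_{k,R}$ have different supports, and by (\ref{samesign}) they give the same observations. This is a contradiction.
\end{proof}

\noindent\textbf{Takeaway.} {\it For $n\ge k^3$, allowing the nonzero entries of a binary signal to vary in $[1,10]$ raises the number of measurements from $\widetilde O(k)$ to at least $ck^{14/13}$, whatever the design.}

\subsection{Superset Recovery}
For arbitrary real signals, the obstacle to superset recovery is cancellation: a row may meet the support and still return zero. Generic entries were used against this in \cite{MMP22}. We combine them with a closure rule of the kind Viderman \cite{Viderman13} used to decode expander codes.

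\begin{theorem}\label{thm:superset}
Let $0<\epsilon<1$. There are a matrix $\bA$ with $m\le C\epsilon^{-1}k\log(en/k)$ rows and a polynomial-time decoder with the following property. For every $\bx\in\Sigma^n_k$, the decoder maps $\sign(\bA\bx)$ to a set $W$ with
\[
\supp\bx\subset W\qquad\text{and}\qquad|W|\le(1+\epsilon)\|\bx\|_0 .
\]
\end{theorem}
\begin{proof}
Take the graph of Lemma \ref{lem:graph} with $K=k$. Let $\bB$ have one row per pool, with independent Gaussian entries on the edges and zeros elsewhere. If a square submatrix contains a perfect matching of the graph, its determinant is a nonzero polynomial in these entries. We can therefore fix an outcome in which all such submatrices are nonsingular. Let $\bA$ consist of the rows of $\bB$ and $-\bB$. The observations reveal the set $Y=\{v:(\bB\bx)_v\ne0\}$.

The decoder starts from $W=\emptyset$. As long as some $j\notin W$ has at least $w/2$ neighbors in $Y\cup\Gamma(W)$, it adds $j$ to $W$. Let $S=\supp\bx$, and note that $Y\subset\Gamma(S)$.

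\emph{Few false positives.} Suppose more than $\epsilon|S|$ indices outside $S$ are added, and let $U$ consist of the first $\lfloor\epsilon|S|\rfloor+1\le k$ of them. Each of these has at least $w/2$ neighbors that are adjacent to $S$ or to an earlier element of $U$. Hence $|\Gamma(U)\setminus\Gamma(S)|\le w|U|/2$, contradicting (\ref{expand}).

\emph{No false negatives.} Suppose $U=S\setminus W$ is nonempty at termination, and let $Z=\Gamma(U)\setminus(Y\cup\Gamma(W))$. The stopping rule and (\ref{expand}) give
\[
|Z|\ge(1-\delta)w|U|-w|U|/2\ge|U| .
\]
Each $v\in Z$ has no neighbor in $W$ and lies outside $Y$, so
\begin{align}\label{cancel}
\sum_{j\in U}B_{vj}x_j=0\qquad\text{for all }v\in Z .
\end{align}
Among the nonempty sets $Z'\subset Z$ with at most $|Z'|$ neighbors in $U$, choose one that is minimal under inclusion. Such sets exist, as $Z$ is one. Let $U'$ be its set of neighbors in $U$.

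By minimality, every nonempty proper subset $Z''$ of $Z'$ has more than $|Z''|$ neighbors in $U$. Also $|U'|=|Z'|$. Indeed, if $|Z'|=1$ this holds because $Z\subset\Gamma(U)$, and otherwise it follows by deleting one pool from $Z'$. By Hall's theorem, there is a perfect matching between $Z'$ and $U'$. The corresponding submatrix of $\bB$ is nonsingular, so (\ref{cancel}) forces $\bx$ to vanish on $U'$. This contradicts $\emptyset\ne U'\subset S$.
\end{proof}

Together with the lower bound of \cite{MMP22}, this gives the following.

\medskip
\noindent\textbf{Takeaway.} {\it For $1/k\le\epsilon\le1/2$ and $n\ge k^3$, the optimal number of measurements for $\epsilon$-superset recovery of all real $k$-sparse signals is $\widetilde\Theta(k/\epsilon)$.}

\section{Conclusion}\label{sec:conclusion}
We have determined the optimal number of one-bit measurements over all designs, up to logarithmic factors, for three support recovery problems. The power $k^{3/2}$ can be lowered to $k$ for binary signals and for superset recovery. It is necessary for real signals in the unit ball with minimum magnitude of order $k^{-1/2}$.

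Several questions are left unanswered. We do not know whether the factor $\log k$ in Theorem \ref{thm:binary} can be removed. That theorem also does not cover $\{0,\pm1\}$-valued signals without dither, or the $\{\pm1\}$-valued matrices considered in \cite{CMM26}. For constant dynamic range, the exponent remains between $14/13$ and $3/2$. We expect $3/2$ to be correct, and one loss in our proof is that it bounds $\|\bh\|_\infty$ by $\|\bh\|_2$. Finally, our results concern supports, and they do not address the question of \cite{CMY26} on Euclidean error over $\ell_1$ balls.

\appendix
\section{Proof of Lemma \ref{lem:graph}}\label{app}
\begin{proof}
Divide the pools into $w$ blocks of size $512K$. Each left vertex chooses one uniformly random neighbor in each block, all choices being independent.

Fix $S$ and $U\ne\emptyset$ as in the statement, and let $u=|S|+|U|\le2K$. Then $|U|\ge\epsilon u/2$. Reveal the edges of $S$, and then the $w|U|$ edges of $U$ one at a time. Each edge of $U$ ends in a previously used pool with conditional probability at most $u/(512K)$. If (\ref{expand}) fails, this happens more than $\delta w|U|$ times. By the Chernoff bound and $512\delta=16\ge2e^2$, the probability of failure is at most
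\begin{align*}
\Big(\frac{eu}{512\,\delta K}\Big)^{\delta w|U|}\le\Big(\frac u{2eK}\Big)^{\delta w\epsilon u/2}\le\exp\Big(-2u\log\frac{en}K\,\log\frac{2eK}u\Big).
\end{align*}
The number of pairs $(S,U)$ with a given $u$ is at most $(2en/u)^u$. Since $\log(2eK/u)\ge1$,
\[
\log\frac{2en}u=\log\frac nK+\log\frac{2eK}u\le\log\frac{en}K\,\log\frac{2eK}u .
\]
The total probability of failure is therefore at most $\sum_{u\ge1}e^{-u}<1$.
\end{proof}

\end{document}
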